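\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cY}{\overline{\mathbb{Y}}}
\newcommand{\hY}{\widehat{\mathbb{Y}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone Hopf-harmonics onto Jordan domains]{Monotone Hopf-harmonics onto\\ arbitrary Jordan domains}
\author{Claude}
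\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 31C45; Secondary 35J25, 58E20, 74B20, 46E35}
\keywords{Hopf-Laplace equation, monotone mappings, holomorphic quadratic differentials, inner metric, CAT(0) spaces}

\begin{abstract}
We show that a solution of the Hopf-Laplace equation with monotone boundary values between finitely connected Jordan domains is monotone exactly when its Jacobian is nonnegative. Neither boundary regularity nor finite energy is required. In the simply connected case we identify these solutions with the harmonic maps into the inner metric of the target, and deduce that there is at most one of finite energy. We also answer, for Jordan domains, a question of Iwaniec and Onninen: the Dirichlet problem for monotone Hopf-harmonics is uniquely solvable for all boundary data if and only if the target has finite inner diameter.
\end{abstract}

\maketitle

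\section{Introduction}

The deformations studied in Nonlinear Elasticity and in Geometric Function Theory are not allowed to fold. Adding a test function to a deformation may violate this constraint, while a change of the independent variable does not. For the Dirichlet energy $\mathsf E_\X[h]=\int_\X\abs{Dh}^2$ on a planar domain $\X$, variations of the second kind lead to the \emph{Hopf-Laplace equation}
\begin{equation}\label{eq:HL}
\frac{\partial}{\partial\bar z}\bigl(h_z\overline{h_{\bar z}}\bigr)=0,\qquad h\in W^{1,2}_\loc(\X,\C).
\end{equation}
A continuous map is \emph{monotone} if its fibers are connected. Following Iwaniec and Onninen \cite{IO}, a monotone map of $\overline\X$ onto $\cY$ which solves \eqref{eq:HL} is called a \emph{monotone Hopf-harmonic}.

Kangasniemi, Koski and Onninen \cite[Theorem 1.1]{KKO} proved that this topological property can be read from the sign of the Jacobian $J_h$. They assume that $\X$ and $\Y$ are simply connected Jordan domains, that $\Y$ is Lipschitz, and that $h$ has finite energy and the trace of a $W^{1,2}$-homeomorphism of $\overline\X$ onto $\cY$. Our first result removes the assumptions of simple connectivity, Lipschitz regularity, finite energy and injectivity of the data.

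By a \emph{Jordan domain} we mean a bounded domain whose boundary consists of finitely many disjoint Jordan curves, each oriented with the domain on its left. A \emph{boundary map} is a monotone surjection $g\colon\partial\X\to\partial\Y$ which has degree $+1$ on each of these curves. We say that $h$ \emph{has boundary values} $g$ if one of the following holds:
\begin{itemize}
\item[(C)] $h\in C(\overline\X,\C)$ and $h=g$ on $\partial\X$;
\item[(S)] $h\in f+W^{1,2}_0(\X,\C)$, where $f\in C(\overline\X,\C)\cap W^{1,2}(\X,\C)$ and $f=g$ on $\partial\X$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\X,\Y\subset\C$ be Jordan domains and $g\colon\partial\X\to\partial\Y$ a boundary map. For a solution $h$ of \eqref{eq:HL} with boundary values $g$, the following are equivalent:
\begin{enumerate}
\item $J_h\ge0$ a.e.\ in $\X$;
\item $h$ is continuous up to the boundary, and is a monotone map of $\overline\X$ onto $\cY$.
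\end{enumerate}
\end{thm}

Some assumption on the boundary components is needed.

\begin{example}\label{ex:puncture}
There are punctured disks $\X,\Y$ and a solution $h\in C(\overline\X,\C)$ of \eqref{eq:HL} with $J_h\ge0$ which maps $\partial\X$ homeomorphically onto $\partial\Y$, but does not map $\X$ into $\cY$.
\end{example}

\subsection{Inner variational problems}
In the rest of the introduction, $\X$ and $\Y$ are simply connected Jordan domains and $g$ is a boundary map. For Lipschitz $\Y$ and homeomorphic data of finite energy, monotone Hopf-harmonics exist and minimize the energy among monotone maps \cite[Theorem 1.5, Proposition 3.4]{IO}. They are unique if, in addition, $\Y$ is convex near some boundary point \cite[Theorem 1.8]{IO}. For related uniqueness theorems on extremal homeomorphisms, see \cite{MY,Zh}.

We show that monotone Hopf-harmonics minimize in a class with no topological constraint. Call $u\in W^{1,2}_\loc(\X,\cY)$ \emph{minimal} if $\mathsf E_U[u]\le\mathsf E_U[v]$ whenever $U\Subset\X$ is open and $v\in W^{1,2}_\loc(\X,\cY)$ equals $u$ outside $U$.

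\begin{thm}\label{thm:minimal}
A continuous map $h\colon\overline\X\to\cY$ with $h=g$ on $\partial\X$ is a monotone Hopf-harmonic if and only if it is minimal.
\end{thm}

Among the maps with boundary values $g$ in the sense (S), let $\mathcal M_g$ consist of the monotone maps of $\overline\X$ onto $\cY$, $\mathcal A_g$ of the maps with nonnegative Jacobian, and $\mathcal W_g$ of the maps with values in $\cY$.

\begin{thm}\label{thm:finite}
Suppose that $\mathcal A_g$ or $\mathcal W_g$ is nonempty. Then $\mathcal A_g$ contains exactly one solution of \eqref{eq:HL}. This solution is the unique minimizer of $\mathsf E_\X$ in each of the classes $\mathcal M_g$, $\mathcal A_g$ and $\mathcal W_g$.
\end{thm}

Thus uniqueness at finite energy holds for every $\Y$. For homeomorphic $g$ on the unit circle, the hypothesis holds under the internal Douglas condition of Koski, Onninen and Xu \cite{KOX}.

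\subsection{The Dirichlet problem}
Iwaniec and Onninen \cite[Question 1.4]{IO} asked whether every monotone boundary map between bounded simply connected domains extends to a unique monotone Hopf-harmonic. No bound on the energy is imposed. The answer depends on the \emph{inner distance} $d(w,w')$, the infimum of the lengths of curves in $\cY$ from $w$ to $w'$. The \emph{inner diameter} of $\Y$ is the supremum of $d$ on $\Y\times\Y$. It is finite, for instance, when $\partial\Y$ is rectifiable.

\begin{thm}\label{thm:dirichlet}
The following are equivalent:
\begin{enumerate}
\item $\Y$ has finite inner diameter;
\item every boundary map $g\colon\partial\X\to\partial\Y$ extends to exactly one monotone Hopf-harmonic;
\item every homeomorphic boundary map extends to at most one monotone Hopf-harmonic.
\end{enumerate}
Moreover, for any $\Y$, an extension exists if $d(g,p)$ is integrable with respect to harmonic measure on $\partial\X$ for some $p\in\Y$.
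\end{thm}

\begin{example}\label{ex:none}
For $\Y=\{s+it: 0<s<1,\ \abs{t-s\sin(1/s)}<s/2\}$, the integrability condition in Theorem \ref{thm:dirichlet} is also necessary. In particular, some homeomorphic boundary maps have no monotone Hopf-harmonic extension.
\end{example}

If $\X$ is a Jordan domain, then so is any $\Y$ admitted in the question of \cite{IO}. Hence Theorem \ref{thm:dirichlet} settles that question for such $\X$. We do not treat non-Jordan $\X$, nor do we characterize the individual data that are solvable for a general target of infinite inner diameter.

\subsection{Main ideas of the proof}
For Theorem \ref{thm:main} we keep the basic mechanism of \cite{KKO}: degree theory produces an open set on which $J_h=0$, and the trajectories of the Hopf differential rule it out. We reverse the order of the steps. Boundary continuity is proved first, directly from the equation and without reference to $\Y$. After that, neither integrability of the Hopf differential nor injectivity of $g$ is needed.

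The main step towards Theorem \ref{thm:minimal} is to show that the horizontal coordinate of the Hopf differential descends to a function on the target which is $1$-Lipschitz for $d$. This function calibrates $h$. The resulting inequality is related to the Reich--Strebel type inequalities of \cite{CIKO,IO} and to Wolf's use of leaf spaces \cite{Wo}, but it applies to every competitor with values in $\cY$. Since $d$ is a CAT(0) metric \cite{Bi}, the convexity methods of Korevaar and Schoen \cite{KS} then apply. The converse implication is a variant of the Rad\'o--Kneser argument; compare the theorem of Petrunin and Stadler on saddle maps \cite{PS}.

Nonuniqueness comes from boundary data that spend a time of order $1/L$ at inner distance $L$, and so act like a point mass in a Poisson integral. Two such masses in different branches of $\Y$ cancel, and an infinite sequence of them can be paired off in two ways.

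\section{The Hopf-Laplace equation}

Let $h$ solve \eqref{eq:HL} with $J_h\ge0$ a.e. Then $\varphi=h_z\overline{h_{\bar z}}$ is holomorphic, and $h$ is locally Lipschitz by \cite[Theorem 1.3]{IKO}. If $\varphi\equiv0$, then $h$ is holomorphic, since $\abs{h_{\bar z}}^2\le\abs\varphi$.

\subsection{Trajectories}
Suppose that $\varphi\not\equiv0$. Away from the zeros of $\varphi$ we use the \emph{natural coordinates} $x+iy=2\int\sqrt\varphi\,dz$, in which
\begin{equation}\label{eq:natural}
h_x\perp h_y,\qquad \abs{h_x}^2=1+\abs{h_y}^2,\qquad J_h=\abs{h_x}\abs{h_y}\ge\max\bigl(\abs{h_y},\abs{h_y}^2\bigr)
\end{equation}
almost everywhere. In particular, the fibers of $h$ have zero area. The curves $x=\mathrm{const}$ are the \emph{vertical arcs}, and the maximal ones are the \emph{vertical trajectories}. Those which tend to a zero of $\varphi$ are called \emph{critical}; their union has zero area. We need two facts valid in simply connected domains \cite[Theorems 15.1 and 16.1]{St}.
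\begin{itemize}
\item[(T1)] Both ends of a noncritical vertical trajectory leave every compact subset of the domain.
\item[(T2)] A horizontal arc minimizes $\int\sqrt{dx^2+dy^2}$ among the curves with the same endpoints.
\end{itemize}
A horizontal arc also minimizes $\int\abs{dx}$. To see this, apply (T2) in the conformal structure given by the coordinates $x+ity$, and let $t\to0$.

The next lemma is based on \cite[Lemma 2.6]{IO} and an argument from \cite{KKO}.

\begin{lemma}\label{lem:traj}
Let $h$ solve \eqref{eq:HL} with $J_h\ge0$ in a simply connected domain $\Omega$. Let $V\subset\C$ be open, and let $U$ be a component of $h^{-1}(V)$ on which $J_h=0$ a.e. Then $h$ is constant on some curve in $U$ which is not contained in any compact subset of $\Omega$.
\end{lemma}
\begin{proof}
If $\varphi\equiv0$, then $h$ is constant and $U=\Omega$. Otherwise, let $\gamma$ be a noncritical vertical trajectory through a point $z\in U$. By \eqref{eq:natural} and continuity, $h$ is constant on vertical arcs in $U$. Hence $\gamma\cap U\cap h^{-1}(h(z))$ is open and closed in $\gamma$, and so equals $\gamma$. Now use (T1).
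\end{proof}

\subsection{Degree}
If $h$ is continuous on $\overline W$ and locally Lipschitz in $W$ with $J_h\ge0$, then the area formula gives
\begin{equation}\label{eq:area}
\int_W\eta(h)J_h=\int_\C\eta(w)\deg(h,W,w)\,dw
\end{equation}
for every Borel function $\eta\ge0$ vanishing on $h(\partial W)$. In particular the degree is nonnegative. If $h$ satisfies (C) for a boundary map $g$, then counting winding numbers gives
\begin{equation}\label{eq:deg}
\deg(h,\X,w)=\mathbf 1_\Y(w),\qquad w\notin\partial\Y.
\end{equation}

\begin{lemma}\label{lem:index}
Let $h\in W^{1,2}_\loc(\X,\C)$ be continuous. For a.e.\ $z$ with $J_h(z)\ne0$ there is a disk $B\Subset\X$ centered at $z$ such that $h(z)\notin h(\partial B)$ and $\deg(h,B,h(z))=\operatorname{sgn}J_h(z)$. In particular, if $h(\X)\subset\cY$, then $J_h=0$ a.e.\ on $h^{-1}(\partial\Y)$.
\end{lemma}
\begin{proof}
For a.e.\ $z$, the maps $\zeta\mapsto(h(z+r\zeta)-h(z))/r$ converge to $Dh(z)$ in $W^{1,2}(\D)$ as $r\to0$. A subsequence converges uniformly on some circle about the origin, which proves the first claim. At such a point, $h(z)$ is interior to $h(\X)$, whereas no point of $\partial\Y$ is interior to $\cY$.
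\end{proof}

\section{Continuity up to the boundary}

By the theorems of Koebe and Carath\'eodory, $\X$ is conformally equivalent to a domain bounded by circles, via a homeomorphism of the closures. All our statements are invariant under this change of variables, so we assume that $\X$ is such a domain. Condition (S) then says that $h\in W^{1,2}(\X,\C)$ has trace $g$.

\begin{prop}\label{prop:cont}
Let $h\in W^{1,2}(\X,\C)$ solve \eqref{eq:HL} with $J_h\ge0$. If the trace of $h$ is any continuous function $g\colon\partial\X\to\C$, then $h$ is continuous up to the boundary.
\end{prop}
\begin{proof}
Fix $\xi\in\partial\X$ and $\eps>0$, and assume that $g(\xi)=0$. For small $r$, the set $\Omega=\X\cap B(\xi,r)$ is a simply connected Lipschitz domain. By the Courant--Lebesgue lemma and the continuity of $g$, we may choose $r$ so that the trace of $h$ on $\partial\Omega$ has modulus less than $\eps$. We claim that $\abs h\le\eps$ in $\Omega$.

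If not, then after a rotation of the target, $u=(\Re h-\eps)_+\in W^{1,2}_0(\Omega)$ is not identically zero. We have
\[
\int_{\{u>0\}}J_h=\int_\Omega\det(\nabla u,\nabla\Im h)=0,
\]
so $J_h=0$ a.e.\ on $\{u>0\}$. By Lemma \ref{lem:traj}, $u$ equals a constant $c>0$ on a curve which accumulates at some $a\in\partial\Omega$. Extend $u$ by zero. Every small circle $\partial B(a,t)$ meets both this curve and the exterior of $\Omega$. Therefore $c^2\le2\pi t\int_{\partial B(a,t)}\abs{\nabla u}^2$ for a.e.\ small $t$, which contradicts $\nabla u\in L^2$.
\end{proof}

\section{Connectedness of fibers}

\begin{lemma}\label{lem:positive}
Let $h$ solve \eqref{eq:HL} with $J_h\ge0$ and satisfy \textup{(C)} for a boundary map $g$. If $W\Subset\X$ is open and $w\in h(W)\setminus h(\partial W)$, then $\deg(h,W,w)\ge1$.
\end{lemma}
\begin{proof}
Choose a disk $B$ centered at $w$ with $\overline B\cap h(\partial W)=\emptyset$, so small that it contains no bounded component of $\C\setminus\cY$. Each component $U$ of $W\cap h^{-1}(B)$ satisfies $h(\partial U)\subset\partial B$, and $\abs B\deg(h,U,w)=\int_UJ_h$ by \eqref{eq:area}. By additivity of the degree, it suffices to show that $J_h$ cannot vanish a.e.\ on $U$.

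We first show that every Jordan curve $\Gamma\subset U$ bounds a disk in $\X$. Otherwise $\Gamma$ splits $\X$ into two domains, each adjacent to some component of $\partial\X$. For one of them, say $\X'$, all adjacent components are mapped by $g$ onto inner boundary curves of $\Y$. Choose $w'\notin B$ inside one of these curves. That curve has winding number $-1$ about $w'$, while the other inner curves and $h(\Gamma)\subset B$ have winding number $0$. Thus $\deg(h,\X',w')=-1$, which is impossible.

Filling in the Jordan curves of $U$ therefore gives a simply connected domain $\Omega$ with $U\subset\Omega\subset\X$, and $U$ is a component of $\Omega\cap h^{-1}(B)$. The fibers of $h|_U$ are compact, because $h(\partial U)\subset\partial B$. By Lemma \ref{lem:traj}, $J_h$ does not vanish a.e.\ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1). By Proposition \ref{prop:cont}, $h$ satisfies (C). Let $w\notin\partial\Y$, so that $h^{-1}(w)$ is a compact subset of $\X$. If it is a union of $k$ disjoint nonempty compact sets, then $k\le\mathbf 1_\Y(w)$ by Lemma \ref{lem:positive} and \eqref{eq:deg}. Thus $h(\overline\X)\subset\cY$, and the fibers over $\Y$ are connected. They are nonempty by \eqref{eq:deg}.

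Let now $w\in\partial\Y$, and suppose that $h^{-1}(w)$ is a union of two disjoint nonempty compact sets. One of them misses the connected set $g^{-1}(w)$, and so lies in $\X$. By Lemma \ref{lem:positive}, $h$ has nonzero degree at $w$ in a small neighborhood of that set. Then $w$ is interior to $h(\X)\subset\cY$, a contradiction. This proves (2).

Assume (2), and let $z$ and $B$ be as in Lemma \ref{lem:index}. The fiber through $z$ is connected and misses $\partial B$, so it lies in $B$. Hence $\operatorname{sgn}J_h(z)=\deg(h,\X,h(z))\ge0$. Note that the equation was not used in this direction.
\end{proof}

\section{The inner metric}

From now on $\X=\D$, the domain $\Y$ is simply connected, and $p\in\Y$ is fixed. Topological terms refer to the Euclidean topology unless $d$ is mentioned. By the Arzel\`a--Ascoli theorem, $d\colon\cY\times\cY\to[0,\infty]$ is lower semicontinuous, so the balls $K(q,r)=\{w\in\cY:d(w,q)\le r\}$ are compact. Let
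\[
\hY=\{w\in\cY:d(w,p)<\infty\}.
\]
Bishop \cite[Theorem 2.1]{Bi}, building on \cite{BR}, proved that $(\hY,d)$ is a complete CAT(0) space. In particular, any two points are joined by a unique geodesic $[w,w']$, and the nearest point projection onto a geodesic is $1$-Lipschitz.

\subsection{Cross-cuts and curves}

\begin{lemma}\label{lem:cut}
For $a\in\partial\Y$ and $\eps>0$ there is a cross-cut $\sigma$ of $\Y$ of length less than $\eps$ such that $a$ lies in a component $N$ of $\cY\setminus\overline\sigma$ of diameter less than $\eps$. If $a\in\hY$, then $a$ is a $d$-limit of points of $\Y$, and $a$ is not in the closure of any component of $\cY\setminus K(a,\eps)$.
\end{lemma}
\begin{proof}
The first claim is Wolff's lemma \cite[Proposition 2.2]{Po} for a Riemann map of $\Y$. Let $\sigma_k$ and $N_k$ correspond to $\eps=1/k$. If $a\in\hY$, the geodesic $[a,p]$ meets $\overline{\sigma_k}$ for large $k$. The intersection points tend to $a$, and they do so in $d$ because the geodesic is an arc. Hence $\overline{\sigma_k}\subset K(a,\eps)$ for large $k$. A given component of $\cY\setminus K(a,\eps)$ then misses $\overline{\sigma_k}$ and is not contained in $N_k$ for large $k$. So it misses $N_k$, which is a neighborhood of $a$ in $\cY$.
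\end{proof}

A \emph{chord} of a domain is a component of its intersection with a line.

\begin{lemma}\label{lem:push}
For $q,q'\in\Y$, the distance $d(q,q')$ is the infimum of the lengths of curves in the open domain $\Y$ from $q$ to $q'$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a rectifiable curve in $\cY$ from $q$ to $q'$. Exhaust $\Y$ by closed simple polygons $Q_1\subset Q_2\subset\dots$ containing $q,q'$, and let $\gamma_n$ be the shortest path between these points in $Q_n$. Consider a line $L$ which avoids $q$, $q'$ and all vertices. Let $\nu(L)$ be the number of chords of $\Y$ on $L$ which separate $q$ from $q'$.

The path $\gamma_n$ crosses each chord of $Q_n$ on $L$ at most once. Thus $\#(\gamma_n\cap L)$ is the number of these chords which separate $q$ from $q'$ in $Q_n$. Each of them meets the finite set $\gamma_1\cap L$. For large $n$, points of this set on the same chord of $\Y$ lie on the same chord of $Q_n$, and a nonseparating chord of $\Y$ through such a point is avoided by a path from $q$ to $q'$ in $Q_n$. Hence $\#(\gamma_n\cap L)\le\#(\gamma_1\cap L)$ for all $n$, and $\#(\gamma_n\cap L)\le\nu(L)$ for large $n$.

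The curve $\alpha$ meets the closure of every separating chord of $\Y$. Two chords on $L$ can share an endpoint only if $\partial\Y$ touches $L$ there from one side. The height function on $\partial\Y$ then has a strict local extremum, which happens for only countably many lines in each direction. So $\limsup_n\#(\gamma_n\cap L)\le\#\alpha^{-1}(L)$ for a.e.\ $L$. By Crofton's formula and Fatou's lemma, the upper limit of the lengths of $\gamma_n$ is at most the length of $\alpha$.
\end{proof}

\subsection{Sobolev mappings into $\cY$}
A nonconstant rectifiable curve in $\cY$ lies in $\hY$. Indeed, it either meets $\Y$ or covers an arc of $\partial\Y$, and every arc contains the endpoint of a segment issuing from $\Y$. Let $\Omega$ be a disk and $u\in W^{1,2}(\Omega,\cY)$. By absolute continuity on horizontal and vertical lines, $u$ is either constant or takes values in $\hY$ a.e. We write $W^{1,2}(\Omega,\hY)$ for the class of maps with the latter property.

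Along a.e.\ line, such a map is absolutely continuous for $d$, with the same speed as in the Euclidean metric. Its trace is attained in $d$ along a.e.\ radius. Consequently, if $\Phi$ is a $d$-Lipschitz function of one or two variables, then $\Phi(u)$ or $\Phi(u,v)$ belongs to $W^{1,2}(\Omega)$, and its trace is obtained by applying $\Phi$ to the traces. Composing $u$ with a map which is $1$-Lipschitz for $d$ does not increase $\abs{Du}$.

\section{Minimal mappings}

This section adapts the theory of \cite{KS} to our setting. We say that $u\in W^{1,2}(\Omega,\hY)$ \emph{minimizes} in the disk $\Omega$ if it has least energy among the maps into $\cY$ with the same trace. By the direct method, every such trace has a minimizer. A map on $\D$ is minimal exactly when it minimizes in every disk $\Omega\Subset\D$. Minimal maps are understood to take values in $\hY$, which excludes only constants.

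\subsection{Comparison}

\begin{lemma}\label{lem:sub}
Let $u,v\in W^{1,2}_\loc(\Omega,\hY)$. Suppose that, outside a discrete closed subset of $\Omega$, every point has a neighborhood in which $u$ and $v$ both minimize. Then $\rho=d(u,v)$ is subharmonic in $\Omega$. If $u$ has finite energy, then $u$ is the unique minimizer in $\Omega$ with its trace.
\end{lemma}
\begin{proof}
Consider first points $u,v,u',v'\in\hY$, with $\rho=d(u,v)$ and $\rho'=d(u',v')$. For $0\le s\le\rho$, let $u_s,v_s\in[u,v]$ be at distance $s$ from $u$ and from $v$, respectively. Define $u'_{s'},v'_{s'}$ likewise. Then
\begin{equation}\label{eq:quad}
\begin{split}
d(u_s,u'_{s'})^2+d(v_s,v'_{s'})^2\le{}&d(u,u')^2+d(v,v')^2\\
&-2(s'-s)\bigl((\rho'-s')-(\rho-s)\bigr).
\end{split}
\end{equation}
Indeed, by Reshetnyak's theorem \cite[Section 2.1]{KS}, there is a planar quadrilateral with the same side lengths in which distances between corresponding points on the sides are at least as large. So we may compute in the plane. Write $v-u=\rho e$ and $v'-u'=\rho'e'$ with unit vectors $e,e'$. The left side of \eqref{eq:quad} equals
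\[
\abs{u'-u}^2+\abs{v'-v}^2-2\bigl\langle s'e'-se,\ (\rho'-s')e'-(\rho-s)e\bigr\rangle,
\]
and \eqref{eq:quad} follows from $\langle e,e'\rangle\le1$.

Now let $u,v$ minimize in a disk $B$. Let $k$ be the harmonic function in $B$ with the trace of $\rho$, and put $s=(\rho-k)_+/2\in W^{1,2}_0(B)$. Applying \eqref{eq:quad} along lines, we see that $u_s,v_s$ are Sobolev maps with the traces of $u,v$, and that
\[
\mathsf E_B[u_s]+\mathsf E_B[v_s]\le\mathsf E_B[u]+\mathsf E_B[v]-2\int_B\nabla s\cdot\nabla(\rho-s).
\]
The last integral equals $\int_B\abs{\nabla s}^2$, since $k$ is harmonic. Hence $s=0$, that is, $\rho\le k$. So $\rho$ is subharmonic outside the discrete set, which is removable because $\rho\in W^{1,2}_\loc$. For the last claim, let $v$ be any minimizer with the trace of $u$. Then $\rho\in W^{1,2}_0(\Omega)$ is subharmonic, so $\rho=0$.
\end{proof}

\begin{lemma}\label{lem:closed}
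Minimal maps are locally Lipschitz for $d$. A locally uniform $d$-limit of minimal maps is minimal.
\end{lemma}
\begin{proof}
Let $u$ be minimal. The function $\rho=d(u,p)$ is subharmonic, hence locally bounded. For a smooth function $0\le\lambda\le1$, let $u^\lambda\in[p,u]$ be the point at distance $\lambda\rho$ from $p$. Comparison with a planar triangle gives $\abs{Du^\lambda}^2\le\lambda^2\abs{Du}^2+\nabla\lambda\cdot\nabla(\lambda\rho^2)$. Taking $\lambda=1-\eps\eta^2$ with $\eta\in C_0^\infty(\D)$ and letting $\eps\to0$, we obtain
\[
\int\eta^2\abs{Du}^2\le4\int\rho^2\abs{\nabla\eta}^2.
\]
For small $t$ parallel to a coordinate axis, the function $d(u(z+t),u(z))$ is subharmonic, and its local $L^2$-norm is at most $\abs t$ times that of $Du$. Hence $u$ is locally Lipschitz for $d$, with constants controlled by local bounds for $\rho$.

If minimal maps $u_n$ converge to $u$, then $u$ is therefore locally Lipschitz. Let $v$ be the minimizer in a disk $B\Subset\D$ with the trace of $u$. By Lemma \ref{lem:sub}, $d(v,u_n)\le\max_{\partial B}d(u,u_n)\to0$, so $u=v$ in $B$.
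\end{proof}

Let $q\in\hY$ and $r>0$, and let $O$ be a union of components of $\cY\setminus K(q,r)$. We call
\begin{equation}\label{eq:barrier}
\beta=(d(\cdot,q)-r)\mathbf 1_O
\end{equation}
a \emph{barrier}. It is $1$-Lipschitz on $\hY$, since a curve can leave $O$ only through $K(q,r)$. If $u$ is minimal, then $\beta(u)$ is subharmonic: it is continuous, nonnegative, and locally equal to $d(u,q)-r$ where it is positive.

Given $a\in\partial\Y$ and $\eps>0$, take $\sigma$ and $N$ from Lemma \ref{lem:cut}, and let $q\in\sigma$, $r=\eps$ and $O=\cY\setminus(K(q,\eps)\cup N)$. The resulting barrier $\beta_{a,\eps}$ satisfies
\begin{equation}\label{eq:ba}
\beta_{a,\eps}=0\ \text{ near }a,\qquad\abs{w-a}\le\beta_{a,\eps}(w)+2\eps\ \text{ for all }w\in\hY.
\end{equation}

\subsection{The Poisson extension}
We give $\partial\D$ its normalized arclength measure, and denote the Poisson integral by $P[\cdot]$. Let $\mathcal L$ be the space of measurable $f\colon\partial\D\to\cY$ with $\int d(f,p)<\infty$, with the metric $\int d(f,f')$. For bounded data, compare the following construction with \cite{BH}.

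\begin{prop}\label{prop:poisson}
To each $f\in\mathcal L$ one can assign a minimal map $\PP f$ on $\D$ with the following properties.
\begin{itemize}
\item[(a)] If $f$ is the trace of a map in $W^{1,2}(\D,\hY)$, then $\PP f$ is the minimizer with this trace.
\item[(b)] $d(\PP f,\PP f')\le P[d(f,f')]$, and $\beta(\PP f)\le P[\beta(f)]$ for every barrier $\beta$.
\item[(c)] If $\gamma\colon I\to\hY$ is a geodesic segment parametrized by arclength and $\psi\colon\partial\D\to I$ is measurable, then $\PP(\gamma\circ\psi)=\gamma\circ P[\psi]$.
\item[(d)] If $f$ is continuous at $\xi$ and $f(\xi)\in\partial\Y$, then $\PP f(z)\to f(\xi)$ as $z\to\xi$.
\end{itemize}
\end{prop}
\begin{proof}
For traces, define $\PP f$ by (a). Then (b) holds, because a subharmonic $W^{1,2}$-function lies below the Poisson integral of its trace. Every $d$-Lipschitz $f$ is a trace, as one sees by coning to $p$ along geodesics. These maps are dense in $\mathcal L$, since $\hY$ is geodesic and, by Lemma \ref{lem:cut}, separable. So $\PP$ extends to $\mathcal L$ by continuity, (b) persists, and $\PP f$ is minimal by Lemma \ref{lem:closed}.

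It suffices to prove (c) for Lipschitz $\psi$. Projection onto $\gamma$ does not increase the energy, so the minimizer takes values in $\gamma$, and its arclength parameter is harmonic. For (d), put $a=f(\xi)$. By (b) and \eqref{eq:ba}, $\abs{\PP f-a}\le2\eps+P[\beta_{a,\eps}(f)]$, and $\beta_{a,\eps}(f)$ vanishes near $\xi$.
\end{proof}

\section{Minimality and the Hopf-Laplace equation}

In this section we prove Theorem \ref{thm:minimal}. Throughout, $h\colon\overline\D\to\cY$ is continuous, $h=g$ on $\partial\D$, and $G=h^{-1}(\Y)\subset\D$.

\subsection{A calibration}

\begin{prop}\label{prop:calib}
If $h$ is a monotone Hopf-harmonic, then $h$ is minimal.
\end{prop}
\begin{proof}
By Theorem \ref{thm:main}, $J_h\ge0$. So $h$ is locally Lipschitz, hence also locally Lipschitz as a map into $(\hY,d)$. Holomorphic maps are minimal, so we assume that $\varphi\not\equiv0$. By Lemma \ref{lem:sub}, it suffices to show that $h$ minimizes near each point $z_0$ with $\varphi(z_0)\ne0$.

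Take a small rectangle $R$ around $z_0$ in natural coordinates, with left side on $x=0$, and a point $z_1$ on that side. For $z\in\D$ define
\[
\chi(z)=\inf\int\abs{dx},
\]
the infimum being over the rectifiable curves in $\D$ from $z_1$ to $z$. Then $\chi$ is locally Lipschitz. In any natural coordinates, it is locally a $1$-Lipschitz function of $x$ alone. By the remark after (T2), $\chi=x$ in $R$.

\smallskip\noindent\emph{Step 1: $\chi$ is constant on $h^{-1}(w)$ for each $w\in\Y$.}
This is a form of \cite[Proposition 5.1]{CIKO}; we give a direct proof. Let $S$ be a closed rectangle in natural coordinates, and let $E$ be the set of $x$-coordinates of points of $S\cap h^{-1}(w)$. Suppose that $\abs E>0$. Extend $S$ vertically in both directions by a small length $t<\abs E/\pi$, to a rectangle $S'$. For small $r$, let $A=S'\cap h^{-1}(B(w,r))$, and let $A_x$ denote its vertical sections. By \eqref{eq:area} and \eqref{eq:deg}, $\int_AJ_h\le\pi r^2$.

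If $x\in E$ and $\abs{A_x}<t$, then the corresponding vertical segment of $S'$ contains a point of the fiber and also leaves $A$. For a.e.\ such $x$, \eqref{eq:natural} gives
\[
r^2\le\Bigl(\int_{A_x}\abs{h_y}\,dy\Bigr)^2\le t\int_{A_x}J_h\,dy.
\]
These $x$ thus form a set of measure at most $\pi t$, and $\abs A\ge t(\abs E-\pi t)$. Letting $r\to0$, we find that the fiber has positive area, which is false. So $\abs E=0$. Countably many rectangles $S$ cover $\{\varphi\ne0\}$, and hence $\chi(h^{-1}(w))$ has measure zero. Being connected, it is a point.

\smallskip\noindent\emph{Step 2: $\chi=F\circ h$ in $G$ for some $1$-Lipschitz function $F$ on $(\hY,d)$.}
Since $h\colon G\to\Y$ is proper and onto, Step 1 gives a continuous $F$ on $\Y$ with $\chi=F\circ h$ in $G$. Write $h=h_1+ih_2$. For $\psi\in C_0^\infty(\Y)$, \eqref{eq:area} and integration by parts give
\[
\int_\Y F\,\partial_1\psi=\int_G\chi\det(\nabla(\psi\circ h),\nabla h_2)=-\int_G\psi(h)\det(\nabla\chi,\nabla h_2).
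\]
In natural coordinates, $\abs{\det(\nabla\chi,\nabla h_2)}\le\abs{h_y}\le J_h$. The right side is thus bounded in modulus by $\int_\Y\abs\psi$. The same holds after rotating the target, so $F$ is locally $1$-Lipschitz in $\Y$. By Lemma \ref{lem:push} it is $1$-Lipschitz for $d$, and by Lemma \ref{lem:cut} it extends to $\hY$.

\smallskip\noindent\emph{Step 3: $\chi=F\circ h$ in all of $\D$.}
By continuity the identity holds on $\overline G\cap\D$. In $\D\setminus\overline G$ we have $J_h=0$ by Lemma \ref{lem:index}, so both $h$ and $\chi$ are constant on vertical arcs there. The identity therefore holds on every vertical trajectory which meets $\overline G$.

Suppose that a noncritical vertical trajectory misses $\overline G$. Then it lies in a fiber $h^{-1}(w)$, and by (T1) it separates $\D$. Monotone maps of compact spaces pull back connected sets to connected sets \cite{Wh}. Thus $h^{-1}(\cY\setminus\{w\})$ is connected and relatively open in $\overline\D$, and so $\D\setminus h^{-1}(w)$ is connected. One side of the trajectory must then be contained in the fiber, which is impossible. Since the noncritical trajectories are dense, the claim follows.

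\smallskip\noindent\emph{Step 4: the energy inequality.}
Let $\tau=\sqrt{1-\abs{\nabla F}^2}$ at the points of $\Y$ where $F$ is differentiable, and $\tau=0$ elsewhere in $\C$. Let $B\Subset R$ be a disk around $z_0$, and let $H\in W^{1,2}(B,\hY)$ have the trace of $h$. Then
\begin{equation}\label{eq:calib}
\abs{DH}^2\ge\abs{\nabla(F\circ H)}^2+2\tau(H)J_H\qquad\text{a.e.\ in }B.
\end{equation}
Where $\tau(H)=0$, this follows from Step 2. Elsewhere the chain rule applies. In a target frame with first axis along $\nabla F$, we have
\[
\abs{DH}^2-\abs{\nabla(F\circ H)}^2=\tau^2\abs{\nabla H_1}^2+\abs{\nabla H_2}^2\ge2\tau J_H.
\]

For $H=h$, equality holds in \eqref{eq:calib}. To check this, use natural coordinates and $F\circ h=x$. Where $J_h=0$, both sides equal $1$. At a.e.\ point where $J_h>0$, the value $h(z)$ lies in $\Y$ and $F$ is differentiable there, by Lemma \ref{lem:index} and the area formula. Then $\nabla F\cdot h_x=1$ and $\nabla F\cdot h_y=0$, so $\tau=\abs{h_y}/\abs{h_x}$. Both sides equal $1+2\abs{h_y}^2$.

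For smooth $\eta$, the integral $\int_B\eta(H)J_H$ depends only on the trace of $H$. Indeed, the integrand is $\det(\nabla(T\circ H),\nabla H_2)$, where $\partial_1T=\eta$. Hence $H$ and $h$ push the measures $J_H\,dz$ and $J_h\,dz$ forward to the same signed measure, and $\int_B\tau(H)J_H=\int_B\tau(h)J_h$. Finally, $F\circ H$ has the trace of the harmonic function $x$, so $\int_B\abs{\nabla(F\circ H)}^2\ge\int_B\abs{\nabla x}^2$. Integrating \eqref{eq:calib} gives $\mathsf E_B[H]\ge\mathsf E_B[h]$.
\end{proof}

\subsection{The sign of the Jacobian}

\begin{lemma}\label{lem:saddle}
If $h$ is minimal and $\Pi$ is an open half-plane, then every component of $h^{-1}(\Pi)$ meets $\partial\D$.
\end{lemma}
\begin{proof}
Suppose that a component does not. After shrinking $\Pi$ slightly, we obtain a component $W\Subset\D$. Let $W'$ be $W$ with its holes filled in. Then $\partial W'\subset\partial W$ is connected, so $h(\partial W')$ is a segment in $\cY\cap\partial\Pi$, possibly a point. This segment is a geodesic of $\hY$. Composing $h$ on $W'$ with the projection onto it does not increase the energy. By uniqueness of minimizers this does not change $h$, so $h(W)\subset\partial\Pi$, a contradiction.
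\end{proof}

\begin{prop}\label{prop:RK}
If $h$ is minimal, then $h$ is a monotone Hopf-harmonic.
\end{prop}
\begin{proof}
Inner variations give \eqref{eq:HL}, and outer variations show that $h$ is harmonic in $G$. By Lemma \ref{lem:index} and Theorem \ref{thm:main}, it suffices to prove that $J_h>0$ in $G$. Let $z_0\in G$ and $w_0=h(z_0)$, and let $G_0$ be the component of $G$ containing $z_0$. The map $h\colon G_0\to\Y$ is proper, and in particular nonconstant.

Suppose that $J_h(z_0)=0$. Then there is a nonconstant real affine function $\ell$ such that $\ell\circ h$ vanishes at $z_0$ together with its gradient. Let $\sigma$ be the chord of $\Y$ through $w_0$ on the line $\ell=0$.

If $\ell\circ h\equiv0$ in $G_0$, then $h|_{G_0}$ is a nonconstant real harmonic function with values in $\sigma$ and compact level sets. A regular level set contains a Jordan curve. By Lemma \ref{lem:saddle}, $h$ is constant inside this curve, contradicting regularity.

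Otherwise $\ell\circ h$ has signs $+,-,+,-$ in four consecutive sectors at $z_0$. Let $Y^\pm$ be the components of $\cY\setminus\overline\sigma$, labelled by the sign of $\ell$ near $w_0$. By Lemma \ref{lem:saddle}, both positive sectors are joined within $h^{-1}(Y^+)$ to the connected set $g^{-1}(Y^+)$, and hence to each other. This yields a Jordan curve in $h^{-1}(Y^+)\cup\{z_0\}$ which separates the two negative sectors. But these are joined within $h^{-1}(Y^-)$ in the same way, a contradiction.

Thus $J_h\ne0$ in $G$. So $h\colon G_0\to\Y$ is a covering map, and hence a diffeomorphism. To find its orientation, choose three exposed points $w_1,w_2,w_3$ of the convex hull of $\cY$, in positive order on $\partial\Y$. Let $\alpha_i$ be the hyperbolic geodesic of $\Y$ from $w_0$ to $w_i$. Choose open half-planes $\Pi_i\ni w_i$ such that the sets $\Pi_i\cap\cY$ are pairwise disjoint, miss $\alpha_j$ for $j\ne i$, and meet $\partial\Y$ within three disjoint arcs. Lift $\alpha_i$ to $G_0$ up to a point of $h^{-1}(\Pi_i)$, and continue within $h^{-1}(\Pi_i)$ to $\partial\D$ by Lemma \ref{lem:saddle}. We obtain three arcs from $z_0$ to $\partial\D$, disjoint except for $z_0$. Their endpoints are in positive order, because $g$ is a boundary map. So the lifts leave $z_0$ in positive order, as the $\alpha_i$ leave $w_0$. Hence $J_h(z_0)>0$.
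\end{proof}

Propositions \ref{prop:calib} and \ref{prop:RK} prove Theorem \ref{thm:minimal}.

\section{Existence and uniqueness}

If $g\in\mathcal L$, then $\PP g$ is a monotone Hopf-harmonic extension of $g$, by Proposition \ref{prop:poisson}(d) and Theorem \ref{thm:minimal}. This proves the last statement of Theorem \ref{thm:dirichlet}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We have $\mathcal M_g\subset\mathcal A_g\cap\mathcal W_g$, by the last part of the proof of Theorem \ref{thm:main}. The class $\mathcal A_g$ is weakly closed, by the weak continuity of the Jacobian, and is preserved by inner variations. If it is nonempty, it therefore has a minimizer, and every minimizer solves \eqref{eq:HL} and lies in $\mathcal M_g$ by Theorem \ref{thm:main}. So $\mathcal W_g\ne\emptyset$ in any case.

The unique minimizer in $\mathcal W_g$ is $\PP g$, which is a solution of \eqref{eq:HL} in $\mathcal M_g$. Conversely, every solution in $\mathcal A_g$ is minimal by Theorems \ref{thm:main} and \ref{thm:minimal}, and so equals $\PP g$ by Lemma \ref{lem:sub}. All the claims follow.
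\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}, $(1)\Rightarrow(2)$]
Let $M$ be the inner diameter. By lower semicontinuity, $d\le M$ on $\cY\times\cY$. So $g\in\mathcal L$, and an extension exists.

Let $h$ be any monotone Hopf-harmonic extension; it is minimal. The issue is that $h$ need not be continuous up to the boundary for $d$. Fix $q\in\Y$ and $r>0$, and let $E=\{\xi\in\partial\D:d(g(\xi),q)<r\}$. Let $O$ be a single component of $\cY\setminus K(q,r)$, and let $\beta$ be its barrier \eqref{eq:barrier}. By Lemma \ref{lem:cut}, $g(\xi)\notin\overline O$ for $\xi\in E$. The subharmonic function $\beta(h)\le M$ thus vanishes near every point of $E$, and so $\beta(h)\le MP[\mathbf 1_{\partial\D\setminus E}]$. Since this holds for each $O$,
\[
d(h,q)\le r+MP[\mathbf 1_{\partial\D\setminus E}].
\]
By Fatou's theorem, $\limsup_{t\to1}d(h(t\xi),q)\le r$ for a.e.\ $\xi\in E$. Let $r$ run through the positive rationals and $q$ through a countable $d$-dense subset of $\Y$. We conclude that $d(h(t\xi),g(\xi))\to0$ for a.e.\ $\xi$.

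For two extensions $h,h'$, the bounded subharmonic function $d(h,h')$ therefore has radial limit zero a.e. Hence $h=h'$.
\end{proof}

The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(1)$ is proved in the next section.

\section{Counterexamples}

We parametrize $\partial\D$ by $e^{2\pi it}$ with $t\in[0,1]$, and write $\D_\eps=\D\setminus B(1,\eps)$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:param}
Let $\Gamma\subset\partial\Y$ be a closed arc, and let $w\in\hY$ be an interior point of $\Gamma$. There is a homeomorphism $k\colon[0,1]\to\Gamma$, of either orientation, with $\int_0^1d(k,w)\le1$.
\end{lemma}
\begin{proof}
Let $w'\in\hY$ be an interior point of $\Gamma$. Choose $q\in\Y$ with $d(q,w')<\eps$, and a disk in $B(w',\eps)\setminus\cY$. Each ray from $q$ to this disk first meets $\partial\Y$ at a point of $K(w',3\eps)$, which lies in $\Gamma$ if $\eps$ is small. Pushing forward the angular measure gives a nonatomic probability measure on $\Gamma\cap K(w',3\eps)$. The points $w'$ are dense in $\Gamma$. A countable convex combination of such measures, with almost all the weight near $w$ and rapidly decreasing weights elsewhere, is a nonatomic measure $\nu$ with support $\Gamma$ and $\int d(\cdot,w)\,d\nu\le1$. Let $k$ be the inverse of its distribution function.
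\end{proof}

\begin{lemma}\label{lem:merge}
Let $\rho_j\ge0$ be subharmonic in $\D$, with
\[
\rho_j\le P[a_j]\qquad\text{and}\qquad\rho_j\le\abs{\psi_j}+P[b_j].
\]
Suppose that the functions $a_j\ge0$ are bounded in $L^1$ and have supports shrinking to the point $1$, that the functions $b_j\ge0$ are uniformly integrable, and that $\psi_j\to0$ locally uniformly. Then $\rho_j\to0$ uniformly on each $\D_\eps$.
\end{lemma}
\begin{proof}
Let $\int a_j\le M$. Given $\delta>0$, choose $\lambda$ with $\int(b_j-\lambda)_+\le\delta$ for all $j$. Then $\rho_j\le\min(P[a_j],\lambda+\abs{\psi_j})+P[(b_j-\lambda)_+]$. For $r<1$ this gives
\[
\limsup_{j\to\infty}\int_{\partial\D}\rho_j(r\xi)\,d\xi\le\delta+\int_{\partial\D}\min\Bigl(M\frac{1-r^2}{\abs{1-r\xi}^2},\lambda\Bigr)\,d\xi.
\]
The last integral tends to zero as $r\to1$, while the means on the left increase with $r$. So these means tend to zero for each $r$, and $\rho_j\to0$ locally uniformly. Finally, $P[a_j]\le C_\eps(1-\abs z)$ on $\D_\eps$ for large $j$.
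\end{proof}

\begin{lemma}\label{lem:limit}
Let $g$ be a boundary map. Suppose that $f_n\in\mathcal L$ converge uniformly to $g$ in the Euclidean metric, and agree with $g$ outside arcs shrinking to the point $1$. If $\PP f_n\to h$ uniformly for $d$ on each $\D_\eps$, then $h$ is a monotone Hopf-harmonic extension of $g$.
\end{lemma}
\begin{proof}
The map $h$ is minimal by Lemma \ref{lem:closed}. By Proposition \ref{prop:poisson}(d), it has limit $g(\xi)$ at every boundary point $\xi\ne1$. Let $a=g(1)$ and $\beta=\beta_{a,\eps}$. Since $\beta$ vanishes near $a$, we have $\beta(f_n)=\beta(g)$ for large $n$. This function is integrable and vanishes near $1$. By \eqref{eq:ba} and Proposition \ref{prop:poisson}(b), $\abs{h-a}\le2\eps+P[\beta(g)]$. So $h$ has limit $a$ at $1$, and Theorem \ref{thm:minimal} applies.
\end{proof}

\subsection{Failure of uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}, $(3)\Rightarrow(1)$]
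Suppose that the inner diameter is infinite. Taking boundary points nearest to distant interior points, we find a sequence in $\hY\cap\partial\Y$ whose inner distances to $p$ tend to infinity. We may assume that it converges to some $a\in\partial\Y$.

\smallskip\noindent\emph{Case 1: $a\notin\hY$.}
By Lemma \ref{lem:param} there is a homeomorphic boundary map $g$ with $g(1)=a$ and $M=\int d(g,p)<\infty$. Choose points $q_n\to a$ on cross-cuts from Lemma \ref{lem:cut}, of length less than $1$. By lower semicontinuity, $L_n=d(p,q_n)\to\infty$. Passing to a subsequence, we may assume that $L_n$ increases and that, for $n<k$, the $n$th cross-cut separates $p$ from $q_k$.

Fix $m>0$. For large $n$ let $I_n=[0,m/L_n]$, and put $f_n=q_n$ on $I_n$ and $f_n=g$ elsewhere. Let $n<k$, and let $\gamma$ be the geodesic from $p$ to $q_k$. It passes within distance $1$ of $q_n$, so $d(q_n,\gamma(L_n))\le2$. By Proposition \ref{prop:poisson}(b) and (c),
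\begin{equation}\label{eq:ray}
d\bigl(\PP f_j,\gamma(L_jP[\mathbf 1_{I_j}])\bigr)\le P[d(g,p)+2],\qquad j=n,k.
\end{equation}
Hence
\[
d(\PP f_n,\PP f_k)\le\bigl|L_nP[\mathbf 1_{I_n}]-L_kP[\mathbf 1_{I_k}]\bigr|+2P[d(g,p)+2].
\]
The first term tends to zero locally uniformly as $n,k\to\infty$. Also, $d(f_n,f_k)$ is supported in $I_n$ and has integral at most $2m+2M$. By Lemma \ref{lem:merge}, the sequence $\PP f_n$ is uniformly Cauchy on each $\D_\eps$. By Lemma \ref{lem:limit}, its limit $h_m$ is a monotone Hopf-harmonic extension of $g$. Finally, \eqref{eq:ray} gives $\abs{d(h_m(0),p)-m}\le M+2$. As $m$ is arbitrary, $g$ has infinitely many extensions.

\smallskip\noindent\emph{Case 2: $a\in\hY$.}
After passing to a subsequence and reflecting if necessary, we may assume that our sequence lies in a positively oriented open arc from $a$ to some $a_0\ne a$, and tends to its initial point. By Lemma \ref{lem:cut}, we may also assume that its terms lie in distinct components of $\cY\setminus K(a,1)$. The geodesic between any two of them then meets $K(a,1)$.

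By Lemma \ref{lem:param}, the positively oriented arc from $a_0$ to $a$ has a parametrization $k_0$ on $[0,1]$ with $M=\int_0^1d(k_0,a)<\infty$. Put $m=2M+10$. For $n\ge1$ we choose inductively:
\begin{itemize}
\item a term $w_n$ of our sequence between $a$ and $a_{n-1}$;
\item a point $a_n\in\partial\Y$ between $a$ and $w_n$;
\item a parametrization $k_n$ of the arc from $a_n$ to $a_{n-1}$ with $\int_0^1d(k_n,w_n)\le1$.
\end{itemize}
Write $L_n=d(w_n,a)$ and $t_n=m/L_n$. We require that $t_1\le1/(m+1)$ and $t_{n+1}\le t_n^2$. One more smallness condition on $t_n$ will be imposed below.

Let $I_0=[t_1,1]$ and $I_n=[t_{n+1},t_n]$. Define $g$ on $I_n$ as $k_n$ composed with the increasing affine map of $I_n$ onto $[0,1]$. This gives a homeomorphic boundary map. Let $f_n\in\mathcal L$ equal $g$ on $[t_{n+1},1]$ and $a$ on $(0,t_{n+1})$. We show that $\PP f_n$ has different limits along the even and the odd integers.

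For $n\ge1$ choose $c_n\in[w_n,w_{n+1}]\cap K(a,1)$. Let $e_n$ equal $w_n$ on $I_n$, $w_{n+1}$ on $I_{n+1}$, and $c_n$ elsewhere. By Proposition \ref{prop:poisson}(c), $d(\PP e_n,c_n)=\abs{\psi_n}$, where
\[
\psi_n=d(c_n,w_n)P[\mathbf 1_{I_n}]-d(c_n,w_{n+1})P[\mathbf 1_{I_{n+1}}].
\]
The two masses nearly cancel, since
\begin{equation}\label{eq:mass}
\bigl|\,d(c_n,w_j)\abs{I_j}-m\,\bigr|\le(m+1)t_j,\qquad j=n,n+1.
\end{equation}
The function $b_n=d(f_{n+1},e_n)$ has mean at most $1$ on $I_n\cup I_{n+1}$, and is at most $d(f_{n-1},a)+1$ elsewhere. By Proposition \ref{prop:poisson}(b),
\begin{equation}\label{eq:pair}
d(\PP f_{n+1},a)\le\abs{\psi_n}+P[1+b_n].
\end{equation}
So the subharmonic function $\rho_n=d(\PP f_{n+1},\PP f_{n-1})$ satisfies
\[
\rho_n\le P[d(f_{n+1},f_{n-1})],\qquad\rho_n\le\abs{\psi_n}+P[1+b_n+d(f_{n-1},a)].
\]
Here $d(f_{n+1},f_{n-1})$ is supported in $[0,t_n]$ and has integral at most $2m+1$.

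Fix $n\ge2$ and all choices of index less than $n$. Consider any sequence of admissible continuations of the construction along which $t_n\to0$. Then $\psi_n\to0$ locally uniformly, by \eqref{eq:mass}. The functions $d(f_{n-1},a)$ are uniformly integrable, being made of the fixed functions $d(k_j,a)$, $j<n$, rescaled to shorter intervals. Hence so are the $b_n$, and Lemma \ref{lem:merge} applies. It follows that if $t_n$ is small enough, then
\begin{equation}\label{eq:small}
\rho_n\le2^{-n}\quad\text{on }\D_{2^{-n}},
\end{equation}
whatever the later choices are. We impose this condition at each step $n\ge2$.

By \eqref{eq:small} and Lemma \ref{lem:limit}, the sequences $\PP f_{2n}$ and $\PP f_{2n+1}$ converge to monotone Hopf-harmonic extensions $h$ and $h'$ of $g$. Their values at $0$ are within distance $1$ of $\PP f_2(0)$ and $\PP f_1(0)$, respectively. We have $\abs{\psi_1(0)}\le2$ by \eqref{eq:mass}, and $\int b_1\le M+1$. So \eqref{eq:pair} gives $d(\PP f_2(0),a)\le M+4$. On the other hand,
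\[
d(\PP f_1(0),w_1)\le\int d(f_1,w_1)\le M+(1-\abs{I_1})L_1+1,
\]
and therefore $d(\PP f_1(0),a)\ge\abs{I_1}L_1-M-1\ge m-M-2=M+8$. Thus $h\ne h'$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Example \ref{ex:puncture}]
Let $\X=\{0<\abs z<2\}$ and $\Y=\{0<\abs w<3/2\}$. Let $c\colon[0,\infty)\to\C$ be a smooth curve of speed $2$ which starts at $0$, leaves $\cY$, and tends to $0$ at infinity. Put
\[
h(z)=\begin{cases}z-1/\bar z,&1\le\abs z\le2,\\ c(-\log\abs z),&0<\abs z\le1,\end{cases}
\]
and $h(0)=0$. Then $h$ is locally Lipschitz in $\X$, with $h_z\overline{h_{\bar z}}=z^{-2}$ and $J_h\ge0$. The remaining properties are clear.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:none}]
The vertical sections of $\cY$ are segments of length at most $1$. For each $j\ge1$, a curve in $\cY$ to the origin must make an oscillation of height comparable to $1/j$, so $0\notin\hY$. Let $p'\in\cY$ have real part $1$, and let $q\in\Y$. If $w\in\cY$ and $\Re w>\Re q$, then $[p',q]$ meets the vertical section through $w$. Hence
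\[
d(w,p')-2\le d(p',q)-d(w,q).
\]
Let $h$ be a monotone Hopf-harmonic extension of $g$, and let $r<1$. Since $h(\D)\subset\hY$, we can choose $q$ to the left of the compact set $h(\overline{B(0,r)})$. As $d(h,q)$ is subharmonic,
\[
\int_{\partial\D}d(h(r\xi),p')\,d\xi-2\le d(p',q)-d(h(0),q)\le d(h(0),p').
\]
Letting $r\to1$ and using lower semicontinuity and Fatou's lemma, we obtain $\int d(g,p')<\infty$. Since $d(w,p')\to\infty$ as $w\to0$, this fails for a homeomorphism $g$ which passes through the origin slowly enough.
\end{proof}

\end{document}
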